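\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\title{\textsf{Regions and points of toric arrangements\\ and the volume of the zonotope.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

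\begin{document}
\maketitle

\begin{abstract}
A generic toric arrangement has as many regions, and as many intersection points, as the volume $V$ of its zonotope. An arrangement with many coincidences, such as that of a root system, has fewer. We show that the loss is bounded in terms of the dimension alone.

Every essential arrangement of distinct hypertori in an $n$-dimensional torus has at least $V/9^n$ regions. An arrangement given by pairwise non-parallel lattice vectors has at least $V/7^n$ regions and at least $V/(Cn)^n$ points, for an absolute constant $C$. The classical root systems show that these bounds are optimal apart from the values of the constants. It follows that the Ehrhart polynomial of the zonotope determines the $k$th Betti number of the complex complement up to a factor of $7^k$. We use two independent methods: restriction to a hypertorus, and a second moment computation at a random point of the torus.
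\end{abstract}

\section{\textsf{Introduction}}

A list of vectors $A$ in a lattice of rank $n$ gives rise to a zonotope and to a toric arrangement, and the arithmetic Tutte polynomial $M_A(x,y)$ of Moci \cite{Moci} describes both. The zonotope is described by the line $y=1$, where only the independent subsets of $A$ contribute. The arrangement is described by the line $y=0$, where every dependent subset contributes with a sign, and there may be a great deal of cancellation.

Ardila, Castillo, and Henley \cite{ACH} computed $M_A(x,y)$ for the classical root systems. In those examples the number of regions $M_A(1,0)$ is smaller than the volume $M_A(1,1)$ by a factor of roughly $e^n$. Exact formulas are out of reach for arbitrary $A$, so it is natural to ask how much worse the cancellation can be in general.

Our main result is that it is never worse than exponential in $n$, however many vectors there are, provided that no two of them are parallel. Consequently the following quantities, studied in \cite{ACH} for root systems, agree up to factors $C^n$ for every such $A$:

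\smallskip
\noindent $\bullet$ The number of regions of the arrangement in the compact torus.

\noindent $\bullet$ The absolute Euler characteristic and the total Betti number of the complex complement.

\noindent $\bullet$ The volume of the zonotope and its number of lattice points.

\noindent $\bullet$ The dimensions of the Dahmen--Micchelli and De Concini--Procesi--Vergne spaces.
\smallskip

The ordinary Tutte polynomial has no such property. For $N$ pairwise non-parallel vectors in a plane, $T(1,0)=N-1$ while $T(1,1)=\binom N2$. A single point of a toric arrangement may be just as degenerate, so the theorem is a statement about all the points together.

Exact expressions for the number of regions are due to Ehrenborg, Readdy, and Slone \cite{ERS} and Moci \cite{Moci}; see \cite{Bergerova} for general position and \cite{CD} for dimension two. Shnurnikov \cite{Shnurnikov} found the possible numbers of regions for $N>n$ hypertori; the least is $N-n+1$. For a simple graph on $v$ vertices, a bound of Goddard, Kenyon, King, and Schulman \cite{GKKS} on acyclic orientations implies $T(2,0)\geq e^{-v}\,T(1,1)$. The closest relative of our results is Beck's theorem \cite{Beck}: a finite point set either has a large part on a hyperplane, or spans a positive fraction of the generic number of hyperplanes. In a torus the first alternative is not needed, and we determine the order of growth of the fraction as a function of the dimension. We know of no earlier bound of this kind for general toric arrangements.

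In Section \ref{sec:metric} we choose a flat metric adapted to the arrangement. In Section \ref{sec:restriction} we bound the number of regions by induction on the dimension. In Section \ref{sec:random} we bound the numbers of regions and points by looking at the arrangement from a random point. Section \ref{sec:betti} treats characteristic polynomials and Betti numbers, and Section \ref{sec:roots} returns to the classical root systems.

\subsection{\textsf{Preliminaries}}

\subsubsection{\textsf{Toric arrangements}}

Let $\Lambda$ be a lattice of rank $n\geq1$, let $\Lambda_\RR=\Lambda\otimes\RR$, and let $T=\Hom(\Lambda,\RR/\ZZ)$. A \emph{hypertorus} is a set
\[
H=\{x\in T : x(a_H)=c_H\},
\]
where $a_H\in\Lambda$ is primitive and $c_H\in\RR/\ZZ$. In this paper an \emph{arrangement} $\A$ is a finite set of \textbf{distinct} hypertori whose vectors $a_H$ span $\Lambda_\RR$. Its \emph{layers} are the connected components of intersections of hypertori, and its \emph{points} are the layers of dimension zero. Its \emph{regions} are the components of the complement; each of them lifts to an open convex polytope. We write $\reg(\A)$ for the number of regions, and
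\[
\vol(\A)=\sum_{\{H_1,\dots,H_n\}\subseteq\A}|\det{}_\Lambda(a_{H_1},\dots,a_{H_n})|
\]
for the lattice volume of the zonotope $\sum_H[0,a_H]$.

For a point $p$, let $\A_p$ be the matroid of the vectors $a_H$ with $p\in H$. It has rank $n$, and it is simple because distinct parallel hypertori are disjoint.

\begin{theorem}[Ehrenborg--Readdy--Slone \cite{ERS}]\label{thm:ERS}
For every arrangement, $\reg(\A)=\sum_p T_{\A_p}(1,0)$, where the sum is over the points of $\A$.
\end{theorem}

Since $n$ independent hypertori meet in $|\det_\Lambda|$ points, we also have $\vol(\A)=\sum_pT_{\A_p}(1,1)$. Hence $\reg(\A)\leq\vol(\A)$, with equality when the $c_H$ are generic.

\subsubsection{\textsf{Arithmetic Tutte polynomials}}

For a finite list $A$ in $\Lambda$ which spans $\Lambda_\RR$, let
\[
M_A(x,y)=\sum_{B\subseteq A}m(B)(x-1)^{n-r(B)}(y-1)^{|B|-r(B)},
\]
where $r(B)=\dim\spn B$ and $m(B)=[\Lambda\cap\spn B:\ZZ B]$. We call $A$ \emph{simple} if, in addition, its vectors are nonzero and pairwise non-parallel. They need not be primitive. The components of the sets $\{x:x(a)=0\}$ for $a\in A$ are then distinct, and they form an arrangement $\T(A)$.

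\begin{theorem}[Moci \cite{Moci}, Stanley \cite{Stanley}]\label{thm:Moci}
The polynomial $M_A$ has nonnegative coefficients, and the Ehrhart polynomial of the zonotope of $A$ is $t^nM_A(1+\frac1t,1)$. For simple $A$ we have $\reg\T(A)=M_A(1,0)$ and $\vol\T(A)=M_A(1,1)$, and the complement of the corresponding arrangement in $\Hom(\Lambda,\mathbb{C}^*)$ has Poincar\'e polynomial $t^nM_A(2+\frac1t,0)$.
\end{theorem}

\subsection{\textsf{Our bounds}}

\begin{theorem}\label{thm:general}
Every arrangement $\A$ in an $n$-dimensional torus satisfies
\[
9^{-n}\vol(\A)\leq\reg(\A)\leq\vol(\A).
\]
\end{theorem}

In particular, translating the hypertori in any way that keeps them distinct changes the number of regions by a factor of at most $9^n$.

\begin{theorem}\label{thm:regions}
Every simple vector configuration $A$ of rank $n$ satisfies
\[
7^{-n}M_A(1,1)\leq M_A(1,0)\leq M_A(1,1).
\]
\end{theorem}

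\begin{theorem}\label{thm:points}
For every simple vector configuration $A$ of rank $n$, the arrangement $\T(A)$ has at least
\[
\frac{M_A(1,1)}{4\,(300\,n)^n}
\]
distinct points.
\end{theorem}

Some hypothesis on parallel vectors is necessary: $N$ copies of a lattice basis give one region, one point, and volume $N^n$.

\begin{corollary}\label{cor:betti}
Let $A$ be simple. Let $\sum_k(-1)^kw_kq^{n-k}=(-1)^nM_A(1-q,0)$ be its arithmetic characteristic polynomial, and $\sum_ke_kt^k$ the Ehrhart polynomial of its zonotope. Then
\[
7^{-k}e_k\leq w_k\leq e_k\qquad(0\leq k\leq n).
\]
The $k$th Betti number of the complex complement lies between $7^{-k}\beta_k$ and $\beta_k$, where $\beta_k=\sum_{j\leq k}\binom{n-j}{k-j}e_j$.
\end{corollary}

In its root lattice, $A_n$ has volume $(n+1)^{n-1}$, exactly $n!$ regions, and a single point. So the factor $n^n$ in Theorem \ref{thm:points} is necessary, and the constants $9$ and $7$ cannot be replaced by anything smaller than $e$. We do not determine the best constants; see Conjecture \ref{conj}.

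\subsection{\textsf{Comparing the two methods.}}

The method of restriction allows arbitrary translates, and proves Theorem \ref{thm:general}. It reduces the problem to an inequality for the layers of codimension two, in the spirit of the Hirzebruch and Miyaoka--Yau inequalities for hyperplane arrangements \cite{dBP}. The idea of rescaling a configuration so that a trace of a square limits its collinear triples comes from work on the Sylvester--Gallai problem \cite{BDWY}.

The method of a random point needs parallel hypertori to be evenly spaced, as they are in $\T(A)$. In exchange it gives a better constant, and it also counts points. It proves Theorems \ref{thm:regions} and \ref{thm:points}.

\section{\textsf{The balanced metric}}\label{sec:metric}

Both methods go through an intermediate quantity.

\begin{definition}
For an arrangement $\A$, let
\[
\sigma(\A)=\inf\ \frac{1}{\covol(\Lambda)}\Big(\frac1n\sum_{H\in\A}|a_H|\Big)^n,
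\]
where the infimum is over all Euclidean norms on $\Lambda_\RR$.
\end{definition}

The expression does not change when the norm is rescaled. If $T$ has volume $1$, then $|a_H|$ is the area of $H$, so we are minimizing the total area of the arrangement. This is Petty's minimal surface position \cite{Petty}. The three lemmas of this section are standard arguments from convex geometry (compare \cite{Ball, Petty}), and we include their short proofs.

\begin{lemma}\label{lem:balanced}
There is a Euclidean norm on $\Lambda_\RR$ such that, writing $a_H=\pi_Hu_H$ with $\pi_H=|a_H|$,
\begin{equation}\label{eq:iso}
\sum_{H}\pi_H\,u_Hu_H^{\top}=I,\qquad\sum_H\pi_H=n,\qquad\sigma(\A)=\frac1{\covol(\Lambda)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix any Euclidean norm. Since the $a_H$ span, $g\mapsto\sum_H|ga_H|$ is a proper function on $SL_n(\RR)$, so the infimum is attained. Work in a minimizing norm. Differentiating along $\exp(\varepsilon Q)$ gives $\sum_H\pi_H\langle Qu_H,u_H\rangle=0$ for every symmetric $Q$ of trace zero. Hence $\sum_H\pi_Hu_Hu_H^\top$ is a multiple of $I$, and after rescaling the norm it equals $I$. Taking traces gives the second identity, and the third follows.
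\end{proof}

We call such a norm \emph{balanced}. In the dual metric, $T$ has volume $\sigma(\A)$.

\begin{lemma}\label{lem:volume}
We have $\sigma(\A)\leq\vol(\A)\leq e^{n/2}\sigma(\A)$.
\end{lemma}

\begin{proof}
Use a balanced norm. For an $n$-subset $B\subseteq\A$ let $\pi_B=\prod_{H\in B}\pi_H$ and $d_B=|\det(u_H)_{H\in B}|\leq1$. Then $\vol(\A)=\sigma(\A)\sum_B\pi_Bd_B$. The Cauchy--Binet formula and \eqref{eq:iso} give $\sum_B\pi_Bd_B^2=1$, which implies the first inequality. Also $\sum_B\pi_B\leq n^n/n!\leq e^n$, so Cauchy--Schwarz gives the second.
\end{proof}

The next lemma bounds $\sigma$ from below using a norm which need not be balanced.

\begin{lemma}\label{lem:dual}
Fix any Euclidean norm on $\Lambda_\RR$, and let $u_H=a_H/|a_H|$. If $\sum_Hc_Hu_Hu_H^\top=I$ for some numbers $c_H>0$, then
\[
\sigma(\A)\geq\frac1{\covol(\Lambda)}\prod_H\Big(\frac{|a_H|}{c_H}\Big)^{c_H}.
\]
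\end{lemma}

\begin{proof}
Any other norm with the same covolume has the form $\|v\|^2=\langle Pv,v\rangle$ with $P$ positive definite and $\det P=1$. By concavity of the logarithm, $\log\langle Pu,u\rangle\geq\langle(\log P)u,u\rangle$ whenever $|u|=1$. Hence $\sum_Hc_H\log\|u_H\|^2\geq\tr\log P=0$. Since $\sum_Hc_H=n$, the weighted inequality of arithmetic and geometric means gives
\[
\Big(\frac1n\sum_H\|a_H\|\Big)^n\geq\prod_H\Big(\frac{|a_H|\,\|u_H\|}{c_H}\Big)^{c_H}\geq\prod_H\Big(\frac{|a_H|}{c_H}\Big)^{c_H}.\qedhere
\]
\end{proof}

\section{\textsf{Counting regions by restriction}}\label{sec:restriction}

Let $n\geq2$ and $H\in\A$. After a translation, $H$ is a torus with character lattice $\Lambda/\ZZ a_H$. The layers of codimension two contained in $H$, each taken once, form an arrangement $\A^H$ in this torus. We will compare both $\reg$ and $\sigma$ for $\A$ and its restrictions.

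\subsection{\textsf{The regions of the restrictions}}

The following lemma says that a region has at most $2n$ facets on average. For hyperplane arrangements this appears in \cite{FSTT}.

\begin{lemma}\label{lem:facets}
We have $\sum_{H\in\A}\reg(\A^H)\leq n\reg(\A)$.
\end{lemma}

\begin{proof}
The points of $\A^H$ are the points of $\A$ which lie on $H$. At such a point $p$, the matroid of $\A^H$ is the simplification of the loopless matroid $\A_p/H$, and simplifying does not change the value of the Tutte polynomial at $(1,0)$. By Theorem \ref{thm:ERS}, it suffices to prove $\sum_eT_{N/e}(1,0)\leq n\,T_N(1,0)$ for a simple matroid $N$ of rank $n$.

We have $T_N(1,y)=\sum_S(y-1)^{|S|-n}$, summed over the spanning sets $S$. The spanning sets of $N/e$ correspond to those of $N$ which contain $e$. Therefore
\[
\sum_eT_{N/e}(1,0)=\sum_S|S|(-1)^{|S|-n}=n\,T_N(1,0)-\frac{\partial T_N}{\partial y}(1,0).
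\]
The derivative is nonnegative because $T_N$ has nonnegative coefficients.
\end{proof}

\subsection{\textsf{An inequality for lines in a plane}}

Let $\gamma=\frac32\log3=1.6479\ldots$

\begin{lemma}\label{lem:plane}
Consider $m\geq2$ distinct lines through the origin of a Euclidean plane. Let $\theta_{ij}$ be the angle between lines $i$ and $j$, and let $W_i=\sum_{j\neq i}\sin\theta_{ij}$. Then
\[
\sum_iW_i\log W_i\leq\gamma\sum_{i}\sum_{j\neq i}\frac{\cos^2\theta_{ij}}{\sin\theta_{ij}}.
\]
\end{lemma}

\begin{proof}
Convexity of $s\log s$ gives $W_i\log W_i\leq\sum_{j\neq i}\sin\theta_{ij}\log((m-1)\sin\theta_{ij})$. So it is enough to show that $\sum_i\sum_{j\neq i}h(\theta_{ij})\geq0$, where
\[
h(\theta)=\gamma\Big(\frac1s-s\Big)-s\log\big((m-1)s\big),\qquad s=\sin\theta.
\]
The function $h$ is convex on $(0,\pi)$, because
\[
h''(\theta)=\gamma\Big(\frac{2-s^2}{s^3}+s\Big)+s\log\big((m-1)s\big)+2s-\frac1s\ \geq\ \frac{\gamma-1}{s}-\frac1e\ >\ 0.
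\]
Let the lines have directions $0\leq\alpha_1<\dots<\alpha_m<\pi$, and set $\alpha_{i+m}=\alpha_i+\pi$. For each $1\leq j\leq m-1$, the $m$ numbers $\alpha_{i+j}-\alpha_i$ lie in $(0,\pi)$ and have average $j\pi/m$. By Jensen's inequality we may therefore assume that the lines are evenly spaced. With $s_j=\sin(j\pi/m)$, it remains to prove $L_m\leq\gamma E_m$, where
\[
L_m=\sum_{j=1}^{m-1}s_j\log\big((m-1)s_j\big),\qquad E_m=\sum_{j=1}^{m-1}\Big(\frac1{s_j}-s_j\Big).
\]

We have $L_2=E_2=0$. For $m=3$ we have $L_3=\frac{\sqrt3}2\log3$ and $E_3=1/\sqrt3$, so equality holds again. For $4\leq m\leq8$, the following values, rounded to three decimals, show that $L_m<1.6\,E_m$.
\[
\begin{array}{|c|ccccc|}
\hline
m&4&5&6&7&8\\ \hline
L_m&2.162&3.546&5.064&6.691&8.411\\
E_m&1.414&2.428&3.577&4.838&6.192\\ \hline
\end{array}
\]

Now let $m\geq9$. For $0<x\leq\frac12$, Euler's product for the sine gives
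\[
\sin\pi x\leq\pi x(1-x^2)e^{-x^2/2}\leq\frac{\pi x(1-x^2)}{1+x^3},
\qquad\text{so}\qquad
\frac{\pi}{\sin\pi x}\geq\frac1x+\frac1{1-x}-1.
\]
By symmetry the last inequality holds for $0<x<1$. Also $\sum_js_j=\cot\frac\pi{2m}\leq\frac{2m}\pi$. Hence
\[
L_m\leq\frac{2m}\pi\log(m-1),\qquad
E_m\geq\frac{2m}\pi\Big(\sum_{j=1}^{m-1}\frac1j+\frac1{2m}-\frac32\Big).
\]
The sequence $\sum_{j<m}\frac1j+\frac1{2m}-\log m$ is increasing, by the trapezoid rule, and exceeds $0.576$ at $m=9$. So it suffices that $\gamma(\log m-0.924)-\log(m-1)>0$. This function is increasing for $m\geq9$, and at $m=9$ it exceeds $2.09-2.08$.
\end{proof}

\subsection{\textsf{The areas of the restrictions}}

Several hypertori may meet $H$ in the same layer, and $\A^H$ keeps only one copy of it. The key fact is that, on average, this costs a factor which does not depend on $n$.

\begin{proposition}\label{prop:key}
We have $\sum_{H\in\A}\sigma(\A^H)\geq e^{-\gamma}\,n\,\sigma(\A)$.
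\end{proposition}

\begin{proof}
Fix a balanced norm for $\A$, and let $\theta_{HK}$ be the angle between $a_H$ and $a_K$. The letter $C$ will denote a layer of codimension two. Let $\Lambda_C=\Lambda\cap\spn\{a_H:H\supset C\}$, and let $\delta_C$ be the covolume of this lattice of rank two.

If $H$ and $K$ are not parallel, all components $C$ of $H\cap K$ have the same $\Lambda_C$, and their number is $[\Lambda_C:\ZZ a_H+\ZZ a_K]$. Therefore
\begin{equation}\label{eq:meet}
\sum_{C\subseteq H\cap K}\delta_C=\pi_H\pi_K\sin\theta_{HK}.
\end{equation}
Multiply by $\cos^2\theta_{HK}/\sin\theta_{HK}$ and sum over ordered non-parallel pairs. By \eqref{eq:iso},
\begin{equation}\label{eq:budget}
\sum_C\delta_C\sum_{\substack{H,K\supset C\\H\neq K}}\frac{\cos^2\theta_{HK}}{\sin\theta_{HK}}\ \leq\ \sum_{H,K}\pi_H\pi_K\langle u_H,u_K\rangle^2=\tr(I^2)=n.
\end{equation}

Now fix $H$, and identify $\Lambda/\ZZ a_H$ with the orthogonal projection of $\Lambda$ to $a_H^\perp$. Its covolume is $1/(\pi_H\sigma(\A))$. The primitive vector of a hypertorus $C\in\A^H$ generates the projection of $\Lambda_C$, so it equals $(\delta_C/\pi_H)v_C$ for a unit vector $v_C$. If $C\subseteq H\cap K$ with $K\neq H$, then $u_K$ projects to $\pm\sin\theta_{HK}\,v_C$. Let
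\[
W_{H,C}=\sum_{K\supset C,\ K\neq H}\sin\theta_{HK}.
\]
When we compress the first identity of \eqref{eq:iso} to $a_H^\perp$, the hypertori parallel to $H$ contribute zero. Every other $K$ contributes $\pi_K\sin^2\theta_{HK}$ times a projection of rank one, which by \eqref{eq:meet} is $\sum_{C\subseteq H\cap K}(\delta_C/\pi_H)\sin\theta_{HK}\,v_Cv_C^\top$. Thus
\[
\sum_{C\subset H}\frac{\delta_CW_{H,C}}{\pi_H}\,v_Cv_C^\top=I_{a_H^\perp}.
\]
Lemma \ref{lem:dual}, applied to $\A^H$, now gives
\[
\sigma(\A^H)\geq\pi_H\,\sigma(\A)\exp\Big(-\frac1{\pi_H}\sum_{C\subset H}\delta_CW_{H,C}\log W_{H,C}\Big).
\]
We sum over $H$ and use Jensen's inequality with the weights $\pi_H/n$:
\[
\frac1n\sum_H\sigma(\A^H)\geq\sigma(\A)\exp\Big(-\frac1n\sum_C\delta_C\sum_{H\supset C}W_{H,C}\log W_{H,C}\Big).
\]
The vectors of the hypertori containing $C$ span distinct lines in a plane. By Lemma \ref{lem:plane} and \eqref{eq:budget}, the double sum is at most $\gamma n$.
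\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We claim that
\begin{equation}\label{eq:first}
\reg(\A)\geq e^{-\gamma(n-1)}\sigma(\A).
\end{equation}
For $n=1$ both $\reg(\A)$ and $\sigma(\A)$ equal $|\A|$. For $n\geq2$, Lemma \ref{lem:facets}, induction, and Proposition \ref{prop:key} give
\[
\reg(\A)\geq\frac1n\sum_H\reg(\A^H)\geq\frac{e^{-\gamma(n-2)}}n\sum_H\sigma(\A^H)\geq e^{-\gamma(n-1)}\sigma(\A).
\]
Since $e^\gamma=\sqrt{27}$, Lemma \ref{lem:volume} yields $\reg(\A)\geq(27e)^{-n/2}\vol(\A)$, and $27e<81$. The upper bound was noted after Theorem \ref{thm:ERS}.
\end{proof}

\textit{Remark}: Inequality \eqref{eq:first} is a reverse isoperimetric inequality for all the regions at once. It says that $T$ has a flat metric of volume $1$ in which the total area of the hypertori is at most $\sqrt{27}\,n\reg(\A)^{1/n}$.

\section{\textsf{Counting regions and points from a random point}}\label{sec:random}

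In this section $A$ is simple and $\sigma=\sigma(\T(A))$. Fix a balanced norm for $\T(A)$, and write $a=\pi_au_a$ with $\pi_a=|a|$ for $a\in A$. If $a$ is $k$ times a primitive vector then it contributes $k$ hypertori, so \eqref{eq:iso} becomes
\[
\sum_{a\in A}\pi_au_au_a^\top=I,\qquad\sum_{a\in A}\pi_a=n.
\]
We use the norm to identify $T$ with $\Lambda_\RR/\Lambda^*$, a flat torus of volume $\sigma$.

A \emph{wall} of $a$ is a hyperplane $w=\{x\in\Lambda_\RR:\langle a,x\rangle=k\}$ with $k\in\ZZ$. We write
\[
u_w=u_a,\qquad d_w(x)=\langle u_a,x\rangle-k/\pi_a,\qquad t_w(x)=2|d_w(x)|.
\]
Thus $d_w$ is the signed distance to $w$. The sums over walls below are $\Lambda^*$-periodic, so they are functions on $T$.

Let $x$ be a uniformly random point of $T$. For distinct $a,b\in A$, the homomorphism $(a,b):T\to(\RR/\ZZ)^2$ is surjective. Hence the variables $\langle a,x\rangle\bmod1$ are uniform and \textbf{pairwise independent}. This is how we use that $A$ is simple. For $t>0$ define the random matrix
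\[
X_t=\sum_{w\,:\,t_w<t}u_wu_w^\top.
\]

\begin{lemma}\label{lem:variance}
We have $\EE X_t=tI$ and $\EE\tr\big((X_t-tI)^2\big)\leq nt$. In particular, the expected number of walls with $t_w<t$ is $nt$.
\end{lemma}

\begin{proof}
Let $\xi_a$ be the number of walls of $a$ with $t_w<t$, so that $X_t=\sum_a\xi_au_au_a^\top$. These walls are spaced $1/\pi_a$ apart. So $\xi_a$ has mean $\pi_at$ and almost surely equals $\lfloor\pi_at\rfloor$ or $\lceil\pi_at\rceil$; its variance is therefore at most $\pi_at$. By pairwise independence, $\EE\tr((X_t-tI)^2)$ is the sum of these variances.
\end{proof}

\subsection{\textsf{Regions}}

We will map each region injectively into $\RR^n$, so that it carries at most one unit of Gaussian measure. The map is a bounded variant of the gradient of a master function, which has one critical point in each bounded region of a real arrangement \cite{Varchenko}. Its derivative will be $2X$, where
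\[
X=\sum_w\frac{u_wu_w^\top}{(1+t_w)^2}=\int_0^\infty X_t\,\frac{2\,dt}{(1+t)^3}.
\]
The eigenvalues of $X$ lie between two positive constants which depend only on $A$.

\begin{lemma}\label{lem:logdet}
We have $\EE\log\det X\geq n\log\frac4{3e}$.
\end{lemma}

\begin{proof}
Choose an orthonormal eigenbasis of $X$, measurably in $x$. Let $v$ be a uniformly random member of it, with eigenvalue $\lambda$. Then $\EE\log\det X=n\,\EE\log\lambda$. The variables $y_t=\langle X_tv,v\rangle$ are nonnegative, and by Lemma \ref{lem:variance} they satisfy
\[
\EE y_t=t,\qquad\EE(y_t-t)^2\leq t,\qquad\lambda=\int_0^\infty y_t\,\frac{2\,dt}{(1+t)^3}.
\]

Let $\Omega$ be an event of probability $p\in(0,1)$, and put $s=(1-p)/p$. Cauchy--Schwarz, applied to the covariance of $y_t$ and $\1_\Omega$, gives
\[
\EE[y_t\1_\Omega]\geq pt-\sqrt{tp(1-p)}=p\big(t-\sqrt{ts}\big)\geq p\Big(1+t-\sqrt{(1+t)(1+s)}\Big).
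\]
We use this for $t\geq s$, and $y_t\geq0$ for $t<s$. Substituting $z=1+t$ and noting that $1+s=1/p$, we get
\[
\EE[\lambda\1_\Omega]\geq2p\int_{1/p}^\infty\big(z^{-2}-p^{-1/2}z^{-5/2}\big)\,dz=\frac23\,p^2.
\]

Let $q:(0,1)\to(0,\infty)$ be the nondecreasing quantile function of $\lambda$, and let $q_0(p)=\frac43p$. Taking $\Omega$ to be where $\lambda$ is smallest, we find $\int_0^pq\geq\int_0^pq_0$ for every $p$. The function $1/q$ is positive and nonincreasing, so it is a mixture of indicators of intervals $(0,p)$. Hence $\int_0^1q_0/q\leq\int_0^1q/q=1$, and so $\int_0^1\log(q_0/q)\leq0$. We conclude that
\[
\EE\log\lambda=\int_0^1\log q\geq\int_0^1\log q_0=\log\frac4{3e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regions}]
For $x$ on no wall, define
\[
\psi_a(x)=-\sum_{w\text{ wall of }a}\frac{\operatorname{sign}d_w(x)}{1+t_w(x)},\qquad F(x)=\sum_{a\in A}\psi_a(x)\,u_a.
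\]
In the first series we group the $j$th wall on one side of $x$ with the $j$th wall on the other side. The grouped series and its derivative converge uniformly on each region, and $DF=2X$. This matrix is positive definite and each region lifts to a convex set, so $F$ is injective on each region.

When its terms are listed by increasing distance, the series for $\psi_a$ is alternating. So $|\psi_a|\leq1/(1+2d)$, where $d$ is the distance to the nearest wall of $a$. Since $d$ is uniform on $[0,1/(2\pi_a)]$,
\[
\EE\psi_a^2\leq2\pi_a\int_0^\infty\frac{dz}{(1+2z)^2}=\pi_a.
\]
Also $\psi_a$ is an odd function of $\langle a,x\rangle\bmod1$, so $\EE\psi_a=0$. Pairwise independence now gives $\EE|F|^2=\sum_a\EE\psi_a^2\leq n$.

Let $\rho(y)=(2\pi)^{-n/2}e^{-|y|^2/2}$. By injectivity, the integral of $\rho(F)\det DF$ over any one region is at most $1$. Summing over the regions, and using Jensen's inequality and Lemma \ref{lem:logdet},
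\begin{equation}\label{eq:second}
\begin{aligned}
M_A(1,0)&\geq\sigma\,\EE\big[\rho(F)\det(2X)\big]\\
&\geq\sigma\exp\big(\EE\log\rho(F)+\EE\log\det(2X)\big)
\ \geq\ \sigma\Big(\frac{8}{3e\sqrt{2\pi e}}\Big)^n.
\end{aligned}
\end{equation}
Finally, $\sigma\geq e^{-n/2}M_A(1,1)$ by Lemma \ref{lem:volume}, and $\frac38e^2\sqrt{2\pi}=6.94\ldots<7$.
\end{proof}

\subsection{\textsf{Points}}

We will show that a quarter of the torus lies within distance $40\,n^{3/2}$ of a point of the arrangement. To find a nearby point we use the following form of volume sampling; compare \cite{DW}.

\begin{lemma}\label{lem:cramer}
Let $U$ be a real $N\times n$ matrix of rank $n$, let $Y=U^\top U$, and let $b\in\RR^N$. There is a set $B$ of $n$ rows such that $U_B$ is invertible and $|U_B^{-1}b_B|^2\leq|b|^2\tr Y^{-1}$.
\end{lemma}

\begin{proof}
Write $z_B=U_B^{-1}b_B$, and let $U^{(i)}$ be $U$ with its $i$th column replaced by $b$. By Cramer's rule and Cauchy--Binet,
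\[
\sum_{B\,:\,\det U_B\neq0}(\det U_B)^2(z_B)_i^2\leq\det\big(U^{(i)\top}U^{(i)}\big)\leq|b|^2\,(Y^{-1})_{ii}\det Y.
\]
The last step holds because $(Y^{-1})_{ii}\det Y$ is the Gram determinant of the other $n-1$ columns. Now sum over $i$ and use $\sum_B(\det U_B)^2=\det Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $\tau=8n$, and define
\[
Y=\sum_{w\,:\,t_w<\tau}t_w^{-5/2}\,u_wu_w^\top,\qquad
Q=\sum_{w\,:\,t_w<\tau}t_w^{-5/2}\,d_w^2=\frac14\sum_{w\,:\,t_w<\tau}t_w^{-1/2}.
\]
By Lemma \ref{lem:variance},
\[
\EE Q=\frac n4\int_0^\tau t^{-1/2}\,dt=\frac12\,n\sqrt\tau.
\]

Let $\nu(t)$ be the number of eigenvalues of $X_t$ which are less than $t/2$. The same lemma gives $\EE\nu(t)\leq4n/t$. In particular, the event $G=\{\nu(\tau)=0\}$ has probability at least $\frac12$.

For $t\leq\tau$ the matrix $Y-t^{-5/2}X_t$ is positive semidefinite, so $Y$ has at most $\nu(t)$ eigenvalues less than $\frac12t^{-3/2}$. On $G$, therefore, $Y$ is invertible, no eigenvalue of $Y^{-1}$ exceeds $2\tau^{3/2}$, and at most $\nu(t)$ of them exceed $2t^{3/2}$. Hence
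\[
\EE\big[\1_G\tr Y^{-1}\big]\leq\int_0^\tau\EE\nu(t)\cdot3t^{1/2}\,dt\leq24\,n\sqrt\tau.
\]

Let $\Delta$ be the distance from $x$ to the nearest point of $\T(A)$. On $G$, apply Lemma \ref{lem:cramer} to the rows $t_w^{-5/4}u_w^\top$ and the entries $b_w=t_w^{-5/4}d_w$, for the walls with $t_w<\tau$. The point $x-U_B^{-1}b_B$ lies on $n$ independent walls, so $\Delta^2\leq Q\tr Y^{-1}$. By Cauchy--Schwarz,
\[
\EE[\1_G\Delta]\leq\sqrt{12\,n^2\tau}<10\,n^{3/2}.
\]
Markov's inequality shows that $\Delta\leq40\,n^{3/2}$ with probability at least $\frac12-\frac14=\frac14$.

A Euclidean ball of radius $R$ has volume at most $(2\pi e/n)^{n/2}R^n$. If $\T(A)$ has $P$ points, it follows that
\[
P\cdot\big(40\sqrt{2\pi e}\,n\big)^n\geq\frac\sigma4\geq\frac{e^{-n/2}}4\,M_A(1,1).
\]
Since $40e\sqrt{2\pi}<300$, the theorem follows.
\end{proof}

\textit{Remark}: The finite field method of \cite{ACH} requires an integer $q$ divisible by every $m(B)$. All points of $\T(A)$ are then $q$-torsion, so there are at most $q^n$ of them. For simple $A$, Theorem \ref{thm:points} therefore forces $q\geq(M_A(1,1)/4)^{1/n}/(300n)$.

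\section{\textsf{Characteristic polynomials and Betti numbers}}\label{sec:betti}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
Grouping the subsets of $A$ by their span $S$, we get
\[
M_A(x,y)=\sum_S(x-1)^{n-\dim S}M_{A\cap S}(1,y),
\]
where $A\cap S$ is a simple configuration in the lattice $\Lambda\cap S$, and $M_\emptyset=1$. Therefore
\[
w_k=\sum_{\dim S=k}M_{A\cap S}(1,0),\qquad e_k=\sum_{\dim S=k}M_{A\cap S}(1,1),
\]
and Theorem \ref{thm:regions} applies term by term. By Theorem \ref{thm:Moci} the Poincar\'e polynomial is $\sum_jw_jt^j(1+t)^{n-j}$, which gives the claim about Betti numbers.
\end{proof}

We also obtain an estimate for $M_A$ on a whole strip, in terms of the least total area.

\begin{corollary}
If $A$ is simple, $x\geq1$, and $0\leq y\leq1$, then
\[
5^{-n}\,\sigma(\T(A))\leq M_A(x,y)\leq(\sqrt e\,x)^n\,\sigma(\T(A)).
\]
\end{corollary}

\begin{proof}
The polynomial $M_A$ has nonnegative coefficients and degree $n$ in $x$. So $M_A(1,0)\leq M_A(x,y)\leq x^nM_A(1,1)$. Now use \eqref{eq:second}, where $\frac38e\sqrt{2\pi e}<5$, and Lemma \ref{lem:volume}.
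\end{proof}

The invariants listed in the introduction are the values of $M_A$ at $(1,0)$, $(3,0)$, $(1,1)$, and $(2,1)$; see \cite{ACH, Moci}. All four lie in this strip.

\section{\textsf{The classical root systems}}\label{sec:roots}

Enlarging $\Lambda$ by index $k$ multiplies $M_A(1,y)$ by $k$. So the ratio of volume to regions is the same in the integer, root, and weight lattices. In the weight lattice, the number of regions is the order of the Weyl group $W$ \cite{Mociroot}.

\begin{proposition}
For the positive roots of $\Phi=A_n,B_n,C_n,$ or $D_n$,
\[
\frac{M_\Phi(1,0)}{M_\Phi(1,1)}=e^{-n+O(\log n)}.
\]
\end{proposition}

\begin{proof}
\textbf{\textsf{Type $\mathsf A$}}: The roots are unimodular in the root lattice, where the volume is $(n+1)^{n-1}$ by Cayley's formula. This lattice has index $n+1$ in the weight lattice, so there are $n!$ regions. Apply Stirling's formula.

\medskip\noindent
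\textbf{\textsf{Types $\mathsf B$, $\mathsf C$, $\mathsf D$}}: We work in $\ZZ^n$, which has index at most $2$ in the weight lattice. The number of regions lies between $2^{n-2}n!$ and $2^nn!$. The determinants are integers, so
\[
M_\Phi(1,1)\leq\sum_B(\det B)^2=\det\Big(\sum_{a\in\Phi}aa^\top\Big)\leq(2n+2)^n.
\]
For a lower bound, take a tree on $\{1,\dots,n\}$. Choose both roots $e_i\pm e_j$ for its lexicographically first edge, and one of the two for each other edge. This gives $2^{n-2}n^{n-2}$ different bases. Apply Stirling's formula again.
\end{proof}

The table shows the volume divided by the number of regions in the weight lattice, with the $n$th root of this ratio in parentheses. The volumes are from \cite{ACH}.
\[
\begin{array}{|c|c|c|c|}
\hline
&n=3&n=4&n=5\\ \hline
A_n&64/24\ \ (1.39)&625/120\ \ (1.51)&7776/720\ \ (1.61)\\
B_n&174/48\ \ (1.54)&3106/384\ \ (1.69)&72290/3840\ \ (1.80)\\
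C_n&172/48\ \ (1.53)&3036/384\ \ (1.68)&69976/3840\ \ (1.79)\\
D_n&64/24\ \ (1.39)&1272/192\ \ (1.60)&31488/1920\ \ (1.75)\\ \hline
\end{array}
\]
In each row the numbers in parentheses tend to $e$. We expect that no arrangement does worse, although neither of our methods reaches this constant.

\begin{conjecture}\label{conj}
Every arrangement in an $n$-dimensional torus satisfies $\reg(\A)\geq e^{-n}\vol(\A)$.
\end{conjecture}

\end{document}
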